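# Lifting by localization operators: the exact condition on the weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_1,\mu_2$ be moderate weights on $\mathbb R^{2d}$. We prove that the localization operators with symbols comparable to $\mu_1/\mu_2$ are all isomorphisms $M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}$ if and only if the product $\mu_1\mu_2$ is subexponential. The symbol needs no symmetry and may grow exponentially. We also prove that for every pair of moderate weights, an explicit regularization of $\mu_1/\mu_2$ gives an isomorphism. Both results hold for $0<p,q\le\infty$.

## 1. Introduction

### Notation

Put $n=2d$. For $z=(x,\xi)\in\mathbb R^n$ let $\pi(z)g(t)=e^{2\pi i\xi\cdot t}g(t-x)$ and $V_gf(z)=\langle f,\pi(z)g\rangle$. Let $h(t)=2^{d/4}e^{-\pi|t|^2}$.

A *submultiplicative weight* is an even, locally bounded Borel function $v\ge1$ with $v(y+z)\le v(y)v(z)$. It satisfies $\log v(y)\lesssim1+|y|$. A positive Borel function $\mu$ belongs to $\mathcal M_v$ if $\mu(z+y)\le Cv(y)\mu(z)$. It is *moderate* if it belongs to some $\mathcal M_v$, and *subexponential* if
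$$\mu(z+y)\le C_\varepsilon e^{\varepsilon|y|}\mu(z)\qquad\text{for every }\varepsilon>0 .$$
For submultiplicative weights this is the Gelfand–Raikov–Shilov (GRS) condition.

Let $\Sigma_1$ be the space of $g$ with $|V_hg(z)|\lesssim e^{-a|z|}$ for every $a$. The modulation space $M^{p,q}_\mu$ consists of the $f\in\Sigma_1'$ with $\|f\|_{M^{p,q}_\mu}=\|\mu V_hf\|_{L^{p,q}}<\infty$, and $M^p_\mu=M^{p,p}_\mu$. The localization operator with window $g$ and symbol $\rho$ is
$$A^g_\rho f=\int\rho(z)V_gf(z)\,\pi(z)g\,dz .$$
We write $A^g_{\rho\sigma}$ when $dz$ is replaced by a measure $\sigma$.

### Previous results

The lifting problem asks when $A^g_m:M^{p,q}_\mu\to M^{p,q}_{\mu/m}$ is an isomorphism.

* Gröchenig and Toft [GT1] proved this for polynomially moderate weights, using a theorem of Bony and Chemin.
* The main theorem of [GT2] (Theorem 4.3) treats $m\in\mathcal M_v$ radial in each time-frequency coordinate, $\mu\in\mathcal M_w$, $g\in M^1_{v^2w}$ and $p,q\ge1$, for subexponential $v$ and $w$ (see Section 6 about $w$). For radial $m$ of exponential growth, that paper shows that $A^h_m:L^2\to M^2_{1/m}$ is an isomorphism. It also records the Hilbert space case $M^2_{\sqrt m}\to M^2_{1/\sqrt m}$ for every moderate $m$.
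* Abdeljawad, Coriasco and Toft [ACT] removed the radial symmetry and allowed $0<p,q\le\infty$. In their main theorem $m$ and $\mu$ are both subexponential and the window lies in a Gelfand–Shilov space. They also give variants for other windows, and liftings by pseudodifferential operators. Further function spaces are treated in [TPT].
* Balazs and Gröchenig [BG] proved a lifting theorem for multipliers of localized frames, including Gabor frames, for $1\le p\le\infty$ and weights admissible for an inverse-closed matrix algebra.

To my knowledge, [ACT] covers the widest class of weights among the general theorems, and no necessary condition on the weights was known.

### New results

**Theorem 1.** For moderate weights $\mu_1,\mu_2$ the following are equivalent.

(a) The product $\mu_1\mu_2$ is subexponential.

(b) $A^g_\rho:M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}$ is an isomorphism for every Borel function $\rho\asymp\mu_1/\mu_2$, every $g\in\Sigma_1\setminus\{0\}$, and all $p,q\in(0,\infty]$.

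(c) For some $p,q\in(0,\infty]$, the operator $A^h_\rho:M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}$ is bounded below for every continuous $\rho\asymp\mu_1/\mu_2$.

In the earlier notation, the exact condition is that $\mu/\sqrt m$ be subexponential. Taking $\mu_1=1$ shows that radial symmetry cannot be dropped from the result of [GT2] on exponential weights.

Sufficiency holds for rougher windows and for measures. Call a positive Borel measure *translation bounded* if it is uniformly bounded on unit cubes.

**Theorem 2.** Let $u,w$ be submultiplicative, with $w$ subexponential and $u$ arbitrary. Let $\theta\in\mathcal M_u$, $\omega\in\mathcal M_w$, $0<r\le1$ and $0\ne g\in M^r_{uw}$. Let $\sigma$ be translation bounded, and suppose that
$$\int|V_gf|^2\theta^2\,d\sigma\gtrsim\|f\|^2_{M^2_\theta}\qquad(f\in M^2_\theta).\tag{1}$$
Then $A^g_{\theta^2\sigma}:M^{p,q}_{\omega\theta}\to M^{p,q}_{\omega/\theta}$ is an isomorphism for all $p,q\in[r,\infty]$.

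Condition (1) always holds for Lebesgue measure. If $u$ is subexponential, it follows from its case $\theta=1$. It then holds for the counting measure of any Gabor frame with window $g$ and relatively separated index set.

For $m\in\mathcal M_v$ and $\mu\in\mathcal M_w$ with $v,w$ subexponential, take $\theta=\sqrt m\in\mathcal M_{\sqrt v}$ and $\omega=\mu/\sqrt m\in\mathcal M_{w\sqrt v}$. The window class $M^1_{v^2w}$ of [GT2] then improves to $M^1_{vw}$, which is the class used there for mere boundedness.

In the generality of Theorem 2, the class $M^r_{vw}$ cannot be enlarged. To see this, take $m=1/v$ and $\mu=w$. The operators for $\sigma=dz$ and $\sigma=dz+\delta_0$ differ by a multiple of $\langle\cdot,g\rangle g$, so both can map into $M^r_{vw}$ only if $g\in M^r_{vw}$.

When (a) fails, some symbols are bad. The next theorem shows that good ones always exist. Fix an even $\chi\in C_c^\infty(B(0,1))$ with $\chi\ge0$ and $\int\chi=1$. Put $\chi_R=R^{-n}\chi(\cdot/R)$ and
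$$m^{[R]}=\exp(\chi_R*\log m).$$
If $m$ is moderate, then $m^{[R]}\asymp m$ for each $R$.

**Theorem 3.** Let $v$ be any submultiplicative weight, $\mu_1,\mu_2\in\mathcal M_v$ and $m=\mu_1/\mu_2$. Let $0<r\le1$ and $0\ne g\in M^r_v$.

(i) There is $R_0$ such that $A^g_{m^{[R]}}:M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}$ is an isomorphism for all $R\ge R_0$ and all $p,q\in[r,\infty]$.

(ii) The operator $A^g_m$ itself is an isomorphism between these spaces if
$$\lim_{|z|\to\infty}\frac{m(z+y)m(z-y)}{m(z)^2}=1\qquad\text{for every }y .\tag{2}$$

Condition (2) holds, for example, for $m(z)=(1+|z|)^se^{aN(z)}$, where $a,s\in\mathbb R$ and $N$ is any norm that is $C^1$ away from $0$. For $0\ne g\in\Sigma_1$, these symbols therefore lift $M^{p,q}_\mu$ onto $M^{p,q}_{\mu/m}$ for *every* moderate $\mu$.

Through the Bargmann transform, all three theorems apply to Toeplitz operators on weighted Fock spaces. Necessity in Theorem 1 is proved with the Gaussian window; I do not claim it for each other window separately.

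## 2. Preliminaries

Throughout, $\|g\|_2=1$ and $0<r\le\min(1,p,q)$. Let $I_k=k+[0,1)^n$ for $k\in\mathbb Z^n$. We use two standard facts.

**(S1)** [G, Chapters 11–12] The space $M^\infty_{1/v}$ is the dual of $M^1_v$. For $g\in M^1_v$, the map $z\mapsto\pi(z)g$ is continuous into $M^1_v$. With the weak integral $V_g^*F=\int F(z)\pi(z)g\,dz$, we have $V_g^*V_g=I$ on $M^\infty_{1/v}$. On $L^2$ we have $V_{g_1}^*V_{g_2}=\langle g_1,g_2\rangle I$.

**(S2)** [GS, T] For moderate $\mu$, the space $M^{p,q}_\mu$ is complete and
$$\|f\|_{M^{p,q}_\mu}\asymp\big\|\big(\mu(k)\sup\nolimits_{I_k}|V_hf|\big)_k\big\|_{\ell^{p,q}} .$$
In particular, $M^r_v\subset M^r_\mu\subset M^{p,q}_\mu\subset M^\infty_\mu\subset M^\infty_{1/v}$ for $\mu\in\mathcal M_v$.

Let $W^r_v$ be the space of functions $H$ with $(v(k)\sup_{I_k}|H|)_k\in\ell^r$. For translation bounded $\sigma$, let $X^{p,q}_\mu(\sigma)$ be the space of $F$ with
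$$\big(\mu(k)\|F\|_{L^2(I_k,\sigma)}\big)_k\in\ell^{p,q}.$$
We omit $\sigma$ when it is Lebesgue measure, and we omit weights equal to $1$. Note that $X^{2,2}=L^2$.

Since $\|\cdot\|^r_{\ell^{p,q}}$ is subadditive, $\ell^r_v*\ell^{p,q}_\mu\subset\ell^{p,q}_\mu$ for $\mu\in\mathcal M_v$. In particular $W^r_v$ is a convolution algebra. We also have
$$|V_gf|\le|V_hf|*|V_gh|,\qquad |V_hV_g^*(F\sigma)(z)|\le\int|F(y)|\,|V_hg(z-y)|\,d\sigma(y).$$
Hence, for $g\in M^r_v$ and $\mu\in\mathcal M_v$, we get $V_gg\in W^r_v$, and the maps
$$V_g:M^{p,q}_\mu\to X^{p,q}_\mu(\sigma),\qquad V_g^*(\,\cdot\,\sigma):X^{p,q}_\mu(\sigma)\to M^{p,q}_\mu\tag{3}$$
are bounded. Thus all localization operators in Theorems 1–3 are bounded. For $\mu_1,\mu_2\in\mathcal M_v$,
$$\|A^g_b\|_{M^{p,q}_{\mu_1}\to M^{p,q}_{\mu_2}}\lesssim\|b\mu_2/\mu_1\|_\infty .\tag{4}$$

Write $V=V_g$ and $P=VV^*$. The projection $P$ has kernel $P(z,y)=\langle\pi(y)g,\pi(z)g\rangle$, of modulus $|V_gg(z-y)|$. By (3) and $V^*V=I$,
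$$V:M^{p,q}_\mu\to PX^{p,q}_\mu\quad\text{is an isomorphism.}\tag{5}$$

For a bounded operator $T$ on $L^2(\mathbb R^n)$ put $a_T(l)=\sup_k\|1_{I_{k+l}}T1_{I_k}\|$. Let $\mathcal C^r_w$ be the set of $T$ with $\|T\|_{\mathcal C^r_w}:=\|a_T\|_{\ell^r_w}<\infty$. Since $a_{ST}\le a_S*a_T$, this is a complete $r$-normed algebra. It acts boundedly on $X^{p,q}_\omega$ for $\omega\in\mathcal M_w$, by block matrix multiplication. It contains the bounded multiplication operators, and the integral operators whose kernels are bounded by $H(z-y)$ with $H\in W^r_w$.

We quote the operator-valued Wiener lemma [BP, Ba]; see also [KB].

**(S3)** If $T\in\mathcal C^1$ is invertible on $L^2$, then $T^{-1}\in\mathcal C^1$.

The following extension is of a known type (compare [Ba, GPT]). We include a short proof.

**Lemma 4.** Let $w$ be submultiplicative and subexponential. If $T\in\mathcal C^r_w$ is invertible on $L^2$, then $T^{-1}\in\mathcal C^r_w$.

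*Proof.* By (S3), there is a truncation $S$ of $T^{-1}$ to finitely many block diagonals such that $E=I-ST\in\mathcal C^r_w$ satisfies $\alpha:=\|a_E\|_{\ell^1}<1$. Fix $0<\varepsilon<1-\alpha$. Write $a_E=b+c$, where $b=a_E1_{\{|l|\le N\}}$ and $\|c\|_{\ell^r_w}\le\varepsilon$.

For $i\le j$, the convolution power $b^{*i}$ is supported in $|l|\le Nj$. Therefore
$$\|b^{*i}\|_{\ell^r_w}\le L_j\alpha^i,\qquad L_j=(2Nj+1)^{n/r}\sup_{|l|\le Nj}w(l),$$
and $L_j^{1/j}\to1$. The binomial formula gives
$$\|E^j\|^r_{\mathcal C^r_w}\le\|(b+c)^{*j}\|^r_{\ell^r_w}\le(j+1)L_j^r(\alpha+\varepsilon)^{jr}.$$
So $T^{-1}=\sum_jE^jS$ converges in $\mathcal C^r_w$. ∎

## 3. Proof of Theorem 2

As in [BG], we conjugate by $\theta$ and apply a Wiener lemma. We arrange the argument so that inverse-closedness is needed only for the weight $w$.

Put $A=A^g_{\theta^2\sigma}$ and
$$Q=\theta P\theta^{-1},\qquad G=\theta^{-1}VAV^*\theta^{-1}.$$
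The kernel of $Q$ is bounded by a multiple of $(u|V_gg|)(z-y)$, and $u|V_gg|\in W^r_w$. So $Q$ and $Q^*=\theta^{-1}P\theta$ are idempotents in $\mathcal C^r_w$. The kernel of $G$ is
$$G(z,y)=\int\overline{Q(\zeta,z)}\,Q(\zeta,y)\,d\sigma(\zeta).$$
Since $\sigma$ is translation bounded, $G=G^*\in\mathcal C^r_w$. From $V^*V=I$ we get $GQ=G=Q^*G$.

For $F\in L^2$ put $f=V^*(F/\theta)\in M^2_\theta$, so that $QF=\theta Vf$. By (1) and (3),
$$\langle GF,F\rangle=\int|Vf|^2\theta^2d\sigma\gtrsim\|QF\|_2^2 .$$
Define
$$K=G+(I-Q^*)(I-Q)\in\mathcal C^r_w .$$
Then $\langle KF,F\rangle\gtrsim\|QF\|_2^2+\|(I-Q)F\|_2^2\ge\frac12\|F\|_2^2$, so $K$ is invertible on $L^2$. By Lemma 4, it is invertible on $X=X^{p,q}_\omega$. Moreover
$$KQ=G=Q^*K .$$
Hence $K$ maps $QX$ isomorphically onto $Q^*X$, and it agrees with $G$ on $QX$.

By (5), the maps $\theta V:M^{p,q}_{\omega\theta}\to QX$ and $\theta^{-1}V:M^{p,q}_{\omega/\theta}\to Q^*X$ are isomorphisms. Since $(\theta^{-1}V)A=G(\theta V)$, the operator $A$ is an isomorphism.

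For Lebesgue measure, (1) follows from (5). Suppose now that $u$ is subexponential and that (1) holds with $\theta=1$. Apply what we have just proved with $(u,w,\theta,\omega)$ replaced by $(1,u,1,\theta)$. Together with (3), this gives
$$\|f\|_{M^2_\theta}\lesssim\|A^g_\sigma f\|_{M^2_\theta}\lesssim\|\theta Vf\|_{L^2(\sigma)},$$
which is (1). ∎

## 4. Proof of Theorem 3

We invert the operator exactly for the weights $e^{\ell\cdot z}$, and then freeze coefficients. No Wiener lemma is used. Let
$$\mathcal K=\{\ell\in\mathbb R^n:e^{\ell\cdot y}\le v(y)\text{ for all }y\}.$$
This set is compact, convex and symmetric, and it contains $0$.

**Lemma 5.** Let $\mu\in\mathcal M_v$, $R\ge1$ and $\phi_R=\log\mu^{[R]}$. Then $\mu^{[R]}\asymp\mu$, and $\mu^{[R]}\in\mathcal M_v$ with the same constant $C$ as $\mu$. With $\Lambda$ independent of $R$,
$$|\nabla\phi_R|\le\Lambda,\qquad|\nabla^2\phi_R|\le\Lambda/R,\qquad\lim_{R\to\infty}\sup_z\operatorname{dist}(\nabla\phi_R(z),\mathcal K)=0 .$$

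*Proof.* The function $\phi=\log\mu$ satisfies $|\phi(z+y)-\phi(z)|\le\log(Cv(y))\lesssim1+|y|$. Averaging preserves this inequality and gives $|\phi_R-\phi|\lesssim R$. The derivative bounds follow from
$$\partial^\alpha\phi_R(z)=\int(\phi(z-y)-\phi(z))\,\partial^\alpha\chi_R(y)\,dy\qquad(|\alpha|\ge1).$$
Suppose $R_j\to\infty$ and $\nabla\phi_{R_j}(z_j)\to\ell$. By Taylor's formula,
$$\ell\cdot y=\lim_j\big(\phi_{R_j}(z_j+y)-\phi_{R_j}(z_j)\big)\le\log C+\log v(y).$$
Replace $y$ by $ky$, divide by $k$ and let $k\to\infty$. This gives $\ell\in\mathcal K$. The last assertion follows by compactness. ∎

Let $P_\ell$ be the operator with kernel $e^{\ell\cdot(z-y)}P(z,y)$, and put
$$\gamma(\ell)=\int|V_gg(y)|^2e^{\ell\cdot y}\,dy=\int|V_gg(y)|^2\cosh(\ell\cdot y)\,dy .$$
The two integrals agree because $|V_gg|$ is even. Since $vV_gg\in L^2$, the function $\gamma$ is continuous on $\mathcal K-\mathcal K$. It is even, and $\gamma\ge1$ there.

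**Lemma 6.** For $\ell,\ell'\in\mathcal K$ we have $P_\ell P_{\ell'}P_\ell=\gamma(\ell-\ell')P_\ell$, as a pointwise identity of kernels.

*Proof.* For $\eta\in\mathbb R^n$ choose $\zeta$ with $\pi(z)\pi(\zeta)=e^{-i\eta\cdot z}\pi(\zeta)\pi(z)$ for all $z$, and put $g_\eta=\pi(\zeta)g$. Then $P_{i\eta}=V_{g_\eta}V^*_{g_\eta}$. By (S1),
$$P_{i\eta}P_{i\eta'}=\langle g_\eta,g_{\eta'}\rangle V_{g_\eta}V^*_{g_{\eta'}},\qquad P_{i\eta}P_{i\eta'}P_{i\eta}=|\langle g_\eta,g_{\eta'}\rangle|^2P_{i\eta}.$$
All these kernels are continuous. Evaluating the first identity at $(0,0)$ gives $|\langle g_\eta,g_{\eta'}\rangle|^2=\gamma(i\eta-i\eta')$.

Thus the asserted identity holds for the pair $(s\ell,s\ell')$ when $s$ is imaginary. At a fixed point $(z,y)$, both sides are continuous for $|\operatorname{Re}s|\le1$ and holomorphic in the interior, because $vV_gg\in L^1\cap L^\infty$. So they agree at $s=1$. ∎

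### Proof of (i)

Put $\phi_i=\log\mu_i^{[R]}$ and $Q_i=e^{\phi_i}Pe^{-\phi_i}$. The idempotents $Q_i$ are bounded in $\mathcal C^r$, uniformly in $R$.

Let $\ell_i(z)$ be the point of $\mathcal K$ nearest to $\nabla\phi_i(z)$. It is a $\Lambda/R$-Lipschitz function of $z$. Put
$$\kappa(z)=1/\gamma\big(\ell_1(z)-\ell_2(z)\big)\in(0,1].$$
We claim that, as $R\to\infty$,
$$\|Q_1\kappa Q_2Q_1-Q_1\|_{\mathcal C^r}\to0,\qquad\|Q_2Q_1\kappa Q_2-Q_2\|_{\mathcal C^r}\to0 .\tag{6}$$

Write $y=y_1+y_2+y_3$ and $z_1=z-y_1$, $z_2=z_1-y_2$, $z_3=z-y$. The kernel of $Q_1\kappa Q_2Q_1$ at $(z,z-y)$ is the integral over $y_1,y_2$ of $P(z,z_1)P(z_1,z_2)P(z_2,z_3)$ times
$$\kappa(z_1)\exp\big(\phi_1(z)-\phi_1(z_1)+\phi_2(z_1)-\phi_2(z_2)+\phi_1(z_2)-\phi_1(z_3)\big).\tag{7}$$
If we replace (7) by
$$\kappa(z)\exp\big(\ell_1(z)\cdot y_1+\ell_2(z)\cdot y_2+\ell_1(z)\cdot y_3\big),\tag{8}$$
then by Lemma 6 the integral becomes $e^{\ell_1(z)\cdot y}P(z,z-y)$.

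Both (7) and (8) are $\lesssim v(y_1)v(y_2)v(y_3)$, uniformly in $z$ and $R$. Fix $N$. By Lemma 5 and the uniform continuity of $1/\gamma$ on $\mathcal K-\mathcal K$, their difference tends to $0$ as $R\to\infty$, uniformly for $z\in\mathbb R^n$ and $|y_1|,|y_2|,|y_3|\le N$. The same comparison holds between $e^{\ell_1(z)\cdot y}$ and $e^{\phi_1(z)-\phi_1(z-y)}$.

Put $H=v|V_gg|\in W^r$ and $H_N=H1_{\{|y|>N\}}$. The kernel of $Q_1\kappa Q_2Q_1-Q_1$ at $(z,z-y)$ is therefore bounded by
$$\varepsilon_{R,N}(H*H*H+H)(y)+C(H_N*H*H+H_N)(y).$$
Here $C$ is independent of $R$ and $N$, and $\varepsilon_{R,N}\to0$ as $R\to\infty$. Since $\|H_N\|_{W^r}\to0$, the first limit in (6) follows. For the second, exchange the indices $1$ and $2$ of $\phi_i$ and $\ell_i$, replace $\kappa(z_1)$ by $\kappa(z_2)$, and use that $\gamma$ is even.

Choose $R_0$ so that both quantities in (6) are at most $1/2$ for $R\ge R_0$. Let $X=X^{p,q}$ and consider
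$$Q_2:Q_1X\to Q_2X,\qquad Q_1\kappa:Q_2X\to Q_1X .$$
By (6), both compositions of these maps are invertible by a Neumann series. So $Q_2:Q_1X\to Q_2X$ is an isomorphism, and its inverse is bounded uniformly in $R\ge R_0$.

By (5), $J_i=e^{\phi_i}V$ is an isomorphism of $M^{p,q}_{\mu_i}$ onto $Q_iX$. Since $m^{[R]}=e^{\phi_1-\phi_2}$, we have $J_2A^g_{m^{[R]}}=Q_2J_1$. This proves (i). ∎

For later use we record the uniform bound for $p=q=2$:
$$\|\mu_1^{[R]}Vf\|_2\le C\,\|\mu_2^{[R]}VA^g_{m^{[R]}}f\|_2,\qquad C\text{ independent of }R\ge R_0 .\tag{9}$$

### Proof of (ii)

Put $\theta=\sqrt m$. The three pairs
$$(\mu_1,\mu_2),\qquad(\theta,1/\theta),\qquad\big(\min(\mu_1,\theta),\min(\mu_2,1/\theta)\big)$$
consist of weights in $\mathcal M_v$, and each has quotient $m$. Fix $R$ so large that (i) applies to all three. By (2) and dominated convergence,
$$\log\frac{m^{[R]}(z)}{m(z)}=\frac12\int\chi_R(y)\log\frac{m(z+y)m(z-y)}{m(z)^2}\,dy\to0\qquad(|z|\to\infty).$$

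Let $m'$ equal $m^{[R]}$ on a large ball and $m$ outside it. If the ball is large enough, (4) shows that $A'=A^g_{m'}$ is an isomorphism for all three pairs and for the exponents $(p,q)$, $(2,2)$ and $(\infty,\infty)$.

Write $A^g_m=A'+L$. The symbol of $L$ is bounded and compactly supported, so $L$ maps $M^\infty_{1/v}$ into $M^r_v$ by (3). This map is compact by (S1) and the Arzelà–Ascoli theorem. Hence $A^g_m:M^\infty_{\mu_1}\to M^\infty_{\mu_2}$ is Fredholm of index $0$.

Suppose that $f\in M^\infty_{\mu_1}$ and $A^g_mf=0$. Then $A'f=-Lf\in M^2_{1/\theta}$, so $A'f=A'f_1$ for some $f_1\in M^2_\theta$. Since $A'$ is injective on $M^\infty_{\min(\mu_1,\theta)}$, we get $f=f_1\in M^2_\theta$. Then $\int m|Vf|^2=\langle A^g_mf,f\rangle=0$, so $f=0$. Thus $A^g_m:M^\infty_{\mu_1}\to M^\infty_{\mu_2}$ is bijective.

Finally, if $f\in M^\infty_{\mu_1}$ and $A^g_mf\in M^{p,q}_{\mu_2}$, then $f=(A')^{-1}(A^g_mf-Lf)\in M^{p,q}_{\mu_1}$, and
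$$\|f\|_{M^{p,q}_{\mu_1}}\lesssim\|A^g_mf\|_{M^{p,q}_{\mu_2}}+\|f\|_{M^\infty_{\mu_1}}\lesssim\|A^g_mf\|_{M^{p,q}_{\mu_2}}.\qquad∎$$

## 5. Proof of Theorem 1

Put $m=\mu_1/\mu_2$ and $\omega=\sqrt{\mu_1\mu_2}$.

If (a) holds, then $w(y)=\sup_{z,\pm}\omega^{[1]}(z\pm y)/\omega^{[1]}(z)$ is submultiplicative and subexponential, and $\omega\in\mathcal M_w$. With $\theta=\sqrt\rho$ we have $\omega\theta\asymp\mu_1$ and $\omega/\theta\asymp\mu_2$. So Theorem 2 gives (b). Clearly (b) implies (c). It remains to prove that (c) implies (a).

### 5.1. Fock space notation

For $F$ entire on $\mathbb C^d\cong\mathbb R^n$, put $\widetilde F(z)=|F(z)|e^{-\pi|z|^2/2}$ and $\|F\|_{\mathcal F^{p,q}_\mu}=\|\mu\widetilde F\|_{L^{p,q}}$. Let
$$k_\zeta(z)=e^{\pi z\cdot\bar\zeta-\pi|\zeta|^2/2},\qquad\langle F,k_\zeta\rangle=F(\zeta)e^{-\pi|\zeta|^2/2},\qquad T_\rho F=\int\rho(\zeta)\langle F,k_\zeta\rangle k_\zeta\,d\zeta .$$
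The Bargmann transform identifies $M^{p,q}_\mu$ isometrically with $\mathcal F^{p,q}_\mu$, and $A^h_\rho$ with $T_\rho$, after all weights and symbols are composed with $z\mapsto\bar z$ [GT2, Section 5.2]. This reflection does not affect (a), so we work with $T_\rho$.

Put $U_\zeta F(z)=k_\zeta(z)F(z-\zeta)$. Then $T_1=I$ and
$$\widetilde{T_\rho F}\le(|\rho|\widetilde F)*e^{-\pi|\cdot|^2/2},\qquad\widetilde{U_\zeta F}=\widetilde F(\cdot-\zeta),\qquad T_\rho U_\zeta=U_\zeta T_{\rho(\cdot+\zeta)}.\tag{10}$$

### 5.2. Exponential decay along a ray

**Proposition 7.** Suppose that $\omega(t\mathbf e)\lesssim e^{-2at}$ for $t\ge0$, where $a>0$ and $|\mathbf e|=1$. Then there are a smooth $\rho\asymp m$ and an entire $F\ne0$ such that
$$T_\rho F=0,\qquad\mu_1(z)\widetilde F(z)\lesssim e^{-a|z|}.$$

*Proof.* We start from the invertible operator of Theorem 3 and add a row of positive masses along the ray. This changes the Fredholm index on an auxiliary space.

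**Step 1: setup.** Put
$$s=a/\pi,\qquad z_j=js\mathbf e\quad(j\ge0),\qquad\omega_0(z)=e^{-a\operatorname{Re}(z\cdot\bar{\mathbf e})},\qquad\omega_1(z)=\omega(z)e^{a|z|}.$$
Let $\theta=e^\vartheta=(m^{[R]})^{1/2}$ and $T=T_{\theta^2}$. By Lemma 5, $|\nabla\vartheta|\le\Lambda$ and $|\nabla^2\vartheta|\le\Lambda/R$. In Steps 1–3, all constants are independent of $R$.

By Theorem 3(i), for large $R$ the operator $T:\mathcal F^2_{\omega'\theta}\to\mathcal F^2_{\omega'/\theta}$ is an isomorphism for each $\omega'\in\{\omega_0,\omega_1,\min(\omega_0,\omega_1)\}$. Put
$$\mathcal H_1=\mathcal F^2_{\omega_0\theta},\qquad\mathcal H_2=\mathcal F^2_{\omega_0/\theta}.$$
Since $\chi$ is even, $\omega_0^{[R]}=\omega_0$. So (9) gives $\|T^{-1}\|_{\mathcal H_2\to\mathcal H_1}\lesssim1$.

Let $\mathcal E$ be the space of sequences $(c_j)_{j\ge0}$ with finite norm $\|(\omega_0(z_j)c_j)\|_{\ell^2}$. Note that $\omega_0(z_j)=e^{-\pi s^2j}$. Define
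$$\mathsf CF=\big(\theta(z_j)\langle F,k_{z_j}\rangle\big)_j,\qquad\mathsf Dc=\sum_jc_j\theta(z_j)k_{z_j}.$$
By (10) and Schur's test, $\mathsf C:\mathcal H_1\to\mathcal E$ and $\mathsf D:\mathcal E\to\mathcal H_2$ are bounded uniformly in $R$. We shall show that
$$\Gamma=\mathsf CT^{-1}\mathsf D:\mathcal E\to\mathcal E$$
is Fredholm of index $1$ for large $R$.

**Step 2: approximation of $\Gamma$.** Let $\lambda_l$ be the holomorphic affine function with $\lambda_l(z_l)=\vartheta(z_l)$ whose real part is the first-order Taylor polynomial of $\vartheta$ at $z_l$. The remainder $\epsilon_l=\vartheta-\operatorname{Re}\lambda_l$ satisfies
$$|\epsilon_l(z)|\le\min\big(\Lambda|z-z_l|^2/R,\;2\Lambda|z-z_l|\big).\tag{11}$$
Put $\eta_l=e^{-\lambda_l}k_{z_l}$ and $\mathsf Bc=\sum_lc_l\eta_l$. Since $\theta\widetilde{\eta_l}\lesssim e^{-|z-z_l|^2}$, the map $\mathsf B:\mathcal E\to\mathcal H_1$ is bounded. The reproducing formula gives
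$$T_{|e^{\lambda_l}|^2}\,\eta_l=T_{\overline{e^{\lambda_l}}}\,k_{z_l}=\theta(z_l)k_{z_l}.$$
By (11),
$$\big|\theta^2-|e^{\lambda_l}|^2\big|\,\widetilde{\eta_l}=2\theta\,|\sinh\epsilon_l|\,e^{-\pi|z-z_l|^2/2}\lesssim R^{-1}\theta e^{-|z-z_l|^2}.$$
By (10), the function $E_l=T\eta_l-\theta(z_l)k_{z_l}$ therefore satisfies $\widetilde{E_l}\lesssim R^{-1}\theta e^{-|z-z_l|^2/2}$. Schur's test gives $\|T\mathsf B-\mathsf D\|\lesssim1/R$, and hence $\|\Gamma-\mathsf{CB}\|\lesssim1/R$.

We have $\operatorname{Im}\lambda_l(z_j)=\beta_l(j-l)$, where $\beta_l$ is a fixed linear function of $\nabla\vartheta(z_l)$. Thus $|\beta_{l+1}-\beta_l|\lesssim1/R$, and
$$(\mathsf{CB})_{jl}=e^{\epsilon_l(z_j)-i\beta_l(j-l)}\,e^{-\pi s^2(j-l)^2/2}.$$
Put $\alpha_j=\sum_{l<j}\beta_l$. Then $|\alpha_j-\alpha_l-\beta_l(j-l)|\lesssim(j-l)^2/R$. Let
$$Z=\operatorname{diag}(e^{i\alpha_j}),\qquad\Gamma_0=\big(e^{-\pi s^2(j-l)^2/2}\big)_{j,l\ge0}.$$
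The operator $Z$ is unitary on $\mathcal E$. By (11), the entries of $\mathsf{CB}-Z^{-1}\Gamma_0Z$ are $O(R^{-1}e^{-s^2(j-l)^2})$. Consequently
$$\|Z\Gamma Z^{-1}-\Gamma_0\|_{\mathcal E\to\mathcal E}\lesssim1/R .\tag{12}$$

**Step 3: the index.** On unweighted $\ell^2(\mathbb N_0)$, the Toeplitz matrix $\Gamma_0$ is positive and invertible. Indeed, by Poisson summation its symbol is
$$\sum_{j\in\mathbb Z}e^{-\pi s^2j^2/2}e^{2\pi ijt}=\frac{\sqrt2}{s}\sum_{j\in\mathbb Z}e^{-2\pi(t-j)^2/s^2}>0 .$$
On $\mathcal E$, the operator $\Gamma_0$ is unitarily equivalent to the operator on $\ell^2(\mathbb N_0)$ with entries
$$e^{-\pi s^2(j-l)}e^{-\pi s^2(j-l)^2/2}=e^{\pi s^2/2}(\Gamma_0)_{j+1,l}.$$
This is an invertible operator followed by the backward shift. So $\Gamma_0$ is Fredholm of index $1$ on $\mathcal E$. Since $\Gamma_0$ and $\mathcal E$ do not depend on $R$, (12) shows that $\Gamma$ is Fredholm of index $1$ for large $R$. Fix such an $R$.

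**Step 4: the symbol.** Fix $\tau>0$ so large that $\Gamma+\tau^{-1}I$ is still Fredholm of index $1$. The operator
$$\begin{pmatrix}T&\mathsf D\\ \mathsf C&-\tau^{-1}I\end{pmatrix}:\mathcal H_1\oplus\mathcal E\to\mathcal H_2\oplus\mathcal E$$
has invertible diagonal entries. Its two Schur complements are $-(\Gamma+\tau^{-1}I)$ and $T+\tau\mathsf{DC}$. Hence $T+\tau\mathsf{DC}:\mathcal H_1\to\mathcal H_2$ is Fredholm of index $1$.

For $0<\delta<1$ define
$$\rho=\theta^2+\tau\sum_{j\ge0}\theta(z_j)^2\chi_\delta(\cdot-z_j).$$
This function is smooth and $\rho\asymp m$. With $\Pi_\zeta=\langle\cdot,k_\zeta\rangle k_\zeta$,
$$T_\rho-T-\tau\mathsf{DC}=\tau\int\chi_\delta(y)\sum_j\theta(z_j)^2\big(\Pi_{z_j+y}-\Pi_{z_j}\big)\,dy .$$
Here $\Pi_{z_j+y}=\langle\cdot,U_{z_j}k_y\rangle U_{z_j}k_y$, and $|k_y(z)-k_0(z)|e^{-\pi|z|^2/2}\lesssim|y|e^{-|z|^2}$ for $|y|\le1$. By Schur's test, the displayed operator has norm $O(\delta)$ from $\mathcal H_1$ to $\mathcal H_2$. For small $\delta$, therefore, $T_\rho$ is Fredholm of index $1$. So $T_\rho F=0$ for some nonzero $F\in\mathcal H_1$.

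**Step 5: decay.** The function $\rho-\theta^2$ is supported within distance $1$ of the ray, where $\omega_1\lesssim\omega_0$. By (10),
$$TF=-T_{\rho-\theta^2}F\in\mathcal F^2_{\omega_1/\theta}.$$
Thus $TF=TF_1$ for some $F_1\in\mathcal F^2_{\omega_1\theta}$. Since $T$ is injective on $\mathcal F^2_{\min(\omega_0,\omega_1)\theta}$, we get $F=F_1\in\mathcal F^\infty_{\omega_1\theta}$. Finally, $\omega_1\theta\asymp\mu_1e^{a|z|}$. ∎

### 5.3. Passing to limits

The next lemma is an instance of the limit operator method [RRS].

**Lemma 8.** Let $\mu_1,\mu_2$ be continuous moderate weights and $\rho\asymp m$. Suppose that for some points $\zeta_j$, locally uniformly,
$$\mu_{i,j}:=\frac{\mu_i(\zeta_j+\cdot)}{\mu_i(\zeta_j)}\to\mu_i^*,\qquad\rho_j:=\frac{\rho(\zeta_j+\cdot)}{m(\zeta_j)}\to\rho^* .$$
If $\|T_\rho F\|_{\mathcal F^{p,q}_{\mu_2}}\ge c\|F\|_{\mathcal F^{p,q}_{\mu_1}}$ for all $F\in\mathcal F^{p,q}_{\mu_1}$, then
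$$\|T_{\rho^*}F\|_{\mathcal F^{p,q}_{\mu_2^*}}\ge c\|F\|_{\mathcal F^{p,q}_{\mu_1^*}}\qquad\text{for all }F\in\mathcal F^r_{\mu_1^*},\quad r=\min(1,p,q).$$

*Proof.* First let $\widetilde F\lesssim e^{-|z|^2}$. Applying the hypothesis to $U_{\zeta_j}F$ and using (10), we get
$$\|\mu_{2,j}\widetilde{T_{\rho_j}F}\|_{L^{p,q}}\ge c\|\mu_{1,j}\widetilde F\|_{L^{p,q}} .$$
The functions $\mu_{i,j}$ and $\rho_j$ are bounded by $Ce^{C|z|}$, uniformly in $j$. So the functions inside both norms converge locally uniformly and are bounded by a fixed Gaussian. We may therefore pass to the limit.

For general $F\in\mathcal F^r_{\mu_1^*}$ put $F_N=T_{1_{B(0,N)}}F$. Then $\widetilde{F_N}\le C_Ne^{-|z|^2}$, and $F_N\to F$ in $\mathcal F^r_{\mu_1^*}\subset\mathcal F^{p,q}_{\mu_1^*}$ by (3). The weights $\mu_i^*$ are moderate and $\rho^*\asymp\mu_1^*/\mu_2^*$, so $T_{\rho^*}$ is bounded. The inequality thus extends to $F$. ∎

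### 5.4. Proof that (c) implies (a)

Suppose that $\omega$ is not subexponential. Replacing $\mu_i$ by $\mu_i^{[1]}$, we may assume that $\log\mu_1$ and $\log\mu_2$ are Lipschitz. Put $\psi=\log\omega$. There are $a>0$, points $x_j$, unit vectors $\mathbf e_j$ and lengths $L_j$ with
$$\psi(x_j)-\psi(x_j+L_j\mathbf e_j)-2aL_j\to\infty .$$

Let $t_j$ maximize $f_j(t)=\psi(x_j+t\mathbf e_j)+2at$ on $[0,L_j]$, and put $\zeta_j=x_j+t_j\mathbf e_j$. The $f_j$ are uniformly Lipschitz and $f_j(t_j)-f_j(L_j)\to\infty$. Hence $L_j-t_j\to\infty$. By maximality,
$$\psi(\zeta_j+t\mathbf e_j)-\psi(\zeta_j)\le-2at\qquad(0\le t\le L_j-t_j).$$
By the Arzelà–Ascoli theorem we may assume that $\mathbf e_j\to\mathbf e$, and that $\mu_i(\zeta_j+\cdot)/\mu_i(\zeta_j)\to\mu_i^*$ locally uniformly. Then
$$\sqrt{\mu_1^*\mu_2^*}\,(t\mathbf e)\le e^{-2at}\qquad(t\ge0).$$
Proposition 7 gives a symbol $\rho^*=b\,\mu_1^*/\mu_2^*$, with $b\asymp1$ continuous, and a nonzero $F\in\bigcap_{r>0}\mathcal F^r_{\mu_1^*}$ with $T_{\rho^*}F=0$.

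If $(\zeta_j)$ has a bounded subsequence, then $\mu_i^*\asymp\mu_i$, and $\rho^*$ itself violates (c) for every $p,q$.

Otherwise, pass to a subsequence with $|\zeta_{j+1}|\ge|\zeta_j|+4j+3$, so that the balls $B(\zeta_j,2j)$ are disjoint. Take continuous functions $0\le\varphi_j\le1$ supported in these balls and equal to $1$ on $B(\zeta_j,j)$. Put
$$\rho=m\Big(1+\sum_j\varphi_j\,\big(b(\cdot-\zeta_j)-1\big)\Big).$$
Then $\rho$ is continuous, $\rho\asymp m$, and $\rho(\zeta_j+\cdot)/m(\zeta_j)\to\rho^*$ locally uniformly. By Lemma 8, $T_\rho:\mathcal F^{p,q}_{\mu_1}\to\mathcal F^{p,q}_{\mu_2}$ is not bounded below for any $p,q$. So (c) fails, and Theorem 1 is proved. ∎

## 6. A radial counterexample

The statements of Theorems 1.1 and 4.3 in the arXiv version of [GT2] allow every moderate $\mu$. The proof given there uses the GRS condition for $vw$. The following example shows that a restriction on $\mu$ is needed even for bounded radial symbols.

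Let $d=1$ and
$$\rho(z)=2+\cos|z|,\qquad\mu(x,\xi)=e^{2\pi b\xi},\qquad\text{where }\cosh b=2e^{1/(8\pi)} .$$
Along $\zeta_j=(2\pi j,0)$ the weight $\mu$ is unchanged, and $\rho(\zeta_j+\cdot)\to\rho^*=2+\cos x$ locally uniformly. The operator $A^h_{\rho^*}$ is multiplication by
$$\big((2+\cos)*|h|^2\big)(t)=2+e^{-1/(8\pi)}\cos t .$$

By Plancherel's theorem, $\|f\|_{M^2_\mu}=c\|e^{2\pi b\xi}\hat f\|_2$. So the Fourier multiplier $e^{2\pi b\xi}$ identifies $M^2_\mu$ with $L^2(\mathbb R)$. It turns $A^h_{\rho^*}$ into multiplication by $2+e^{-1/(8\pi)}\cos(t-ib)$, which vanishes at $t=\pi$. Hence $A^h_{\rho^*}$ is not bounded below on $M^2_\mu$. By Lemma 8 and the density of $M^1_\mu$ in $M^2_\mu$, neither is $A^h_\rho$.
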